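# The Skewness Minimum of Kardar-Parisi-Zhang Statistics: Proof, Asymptotics & Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takeuchi, and then Halpin-Healy and Lin, observed that the skewness of Kardar-Parisi-Zhang (KPZ) height increments passes through a minimum between its Baik-Rains and Tracy-Widom values. We prove that this minimum exists for the flat KPZ fixed point and, at late times, for the stochastic heat equation, the exponential directed polymer and the single-step model. The proof expands every cumulant of the increment at large time lag, for curved, flat and Brownian initial data. The skewness undershoots its limit when the long-time memory of the interface is below 1/2, and overshoots when it is above. For Brownian data of strength $\sigma$, the threshold is exactly the stationary value $\sigma=1$.

---

Directed polymers in a random medium (DPRM) and growing interfaces share one large-scale description in 1+1 dimensions. The polymer free energy, or the interface height, is modeled by the KPZ equation [1],

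$$\partial_t h=\nu\,\partial_x^2h+\tfrac12\lambda(\partial_xh)^2+\sqrt D\,\eta ,$$

and $e^{\lambda h/2\nu}$ solves the stochastic heat equation (SHE) with multiplicative noise. Late-time fluctuations have order $t^{1/3}$, with a law set by the geometry [2,3]. It is the Tracy-Widom GUE variable $\chi_2$ for curved growth, the GOE variable $\chi_1$ for flat growth, and the Baik-Rains variable $\chi_0$ in the stationary state.

For a flat interface, the increment between times $t_0$ and $(1+\tau)t_0$ crosses over from $\chi_0$ to $\chi_1$ as $\tau$ grows. Takeuchi [4] found, in simulations and in liquid-crystal data, that its skewness dips below both $s_0=0.35941$ and $s_1=0.2935$ on the way. He left open the asymptotics of the cumulants beyond the second. Halpin-Healy and Lin [5] saw the same minimum in DPRM, SHE and growth simulations, and concluded that it is universal.

The KPZ fixed point and the directed landscape have since been constructed [6,7], and much is known about the two-time covariance. Ferrari and Spohn predicted its asymptotics [8]. Ferrari and Occelli treated nearby times, and distant times in the curved case [9]. Basu, Ganguly and Zhang obtained the flat decay exponent [10]. Exact two-time formulas also exist, and Johansson expanded the curved one at both ends [11,12]. We know of no proof of the minimum. Here we give one, find the asymptotics of all cumulants, and determine which Brownian initial data produce an undershoot.

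Let $\mathcal L(z,s;x,t)$ be the directed landscape, and $B$ an independent two-sided Brownian motion with $\operatorname{Var}B(z)=2|z|$. The *curved* geometry is $h(x,t)=\mathcal L(0,0;x,t)$. The *Brownian* geometries [13] are

$$h(x,t)=\max_z\,[\sigma B(z)+\mathcal L(z,0;x,t)],\qquad \sigma\ge0, \tag{1}$$

with $\sigma=0$ flat and $\sigma=1$ stationary. Put $\xi=h(0,1)$ and $v=\operatorname{Var}\xi$. Write $\kappa_n(\tau)$, $s(\tau)=\kappa_3/\kappa_2^{3/2}$ and $k(\tau)=\kappa_4/\kappa_2^2$ for the cumulants, skewness and kurtosis of

$$X_\tau=\tau^{-1/3}\,[h(0,1+\tau)-h(0,1)].$$

**Theorem 1.** *In each geometry the memory $m=\lim_{T\to\infty}\operatorname{Cov}(h(0,T),h(0,1))/v$ exists, and the following hold.*

*(i) Each $\kappa_n(\tau)$ is continuous on $(0,\infty)$ and tends to $\kappa_n(\chi_0)$ as $\tau\to0$.*

*(ii) For every $n\ge2$, as $\tau\to\infty$,*
$$\kappa_n(\tau)=\kappa_n(\xi)+\mathbf 1_{n=2}\,(1-2m)\,v\,\tau^{-2/3}+o(\tau^{-2/3}).$$

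*(iii) The skewness $s_\infty$ of $\xi$ is strictly positive, and*
$$s(\tau)=s_\infty\left[1-\tfrac32(1-2m)\,\tau^{-2/3}+o(\tau^{-2/3})\right].$$

*(iv) In the Brownian geometries $(1-2m)v=(1-\sigma^2)\ell$, with $\ell=\ell(\sigma)\in(0,\infty)$. Hence, for all large $\tau$, $s(\tau)<s_\infty$ if $\sigma<1$ and $s(\tau)>s_\infty$ if $\sigma>1$.*

**Theorem 2.** *In the flat geometry, for every $n\ge1$ and $\delta>0$, as $\tau\to\infty$,*

$$\kappa_n(\tau)=\kappa_n(\chi_1)\left[(1+1/\tau)^{n/3}+(-1)^n\tau^{-n/3}\right]+O(\tau^{-4/3+\delta}). \tag{2}$$

*In particular,*

$$s(\tau)=s_1\left[1-\tfrac32\tau^{-2/3}-\tau^{-1}+O(\tau^{-4/3+\delta})\right],\qquad k(\tau)=k_1\left[1-2\tau^{-2/3}+O(\tau^{-4/3+\delta})\right]. \tag{3}$$

*Both $s$ and $k$ attain their global minima in $(0,\infty)$, strictly below their Baik-Rains and GOE values.*

The last sentence uses the inequalities $s_0>s_1$ and $k_0=0.28916>k_1=0.1652>0$ between the tabulated constants of these two laws [2]. No other numerical input enters a proof. Theorem 3, near the end, transfers the minimum to microscopic models.

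| Geometry | Law of $\xi$ | Memory $m$ | $s(\tau)$ at large $\tau$ |
|---|---|---|---|
| Curved | GUE | $\approx0.623$ (numerical [14]) | above $s_\infty$, given that value |
| Flat | GOE | $0$ | below $s_\infty$; minimum exists |
| Brownian, $0<\sigma<1$ | Ref. [13] | $<1/2$ | below $s_\infty$ |
| Stationary | Baik-Rains | $1/2$ | constant |
| Brownian, $\sigma>1$ | Ref. [13] | $>1/2$ | above $s_\infty$ |

*Table I. Memory and the approach of the skewness to its limit.*

We use five known results. Throughout, $A$ denotes a stationary Airy$_2$ process.

**(F1)** [7,15] The landscape is continuous and independent over disjoint time intervals, and $\mathcal L(z,r;x,t)=\max_y[\mathcal L(z,r;y,s)+\mathcal L(y,s;x,t)]$ for $r<s<t$. Its law is invariant under translations, reflections and the rescaling $q^{-1}\mathcal L(q^2z,q^3s;q^2x,q^3t)$. With one of $z,x$ fixed, $\mathcal L(z,0;x,1)+(x-z)^2$ is an Airy$_2$ process in the other. For $x\le x'$, the difference $\mathcal L(z,0;x',1)-\mathcal L(z,0;x,1)$ is nondecreasing in $z$. The field $h$ is continuous for $t>0$.

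**(F2)** [16] On a compact interval, the increments of $A(z)-z^2$ have a bounded density with respect to those of $B$.

**(F3)** [17] On a compact interval, the increments of $h(\cdot,1)$ are absolutely continuous with respect to those of $B$.

**(F4)** Rescaled exponential last passage percolation converges to $\mathcal L$ [15]. At all large scales, the geodesic between $(r,0)$ and $(r,1)$ stays within rescaled distance $R\ge1$ of the straight segment, except with probability $Ce^{-cR}$ [10, Appendix C].

**(F5)** [18, Theorem 1.1, Corollary 1.2 and Proposition 2.3] Let $Z(x)$ be the rightmost maximizer in (1) at $t=1$, and let $p(u)=\mathbb P(Z(0)=Z(u))$. Then $p(u)\to1$ as $u\downarrow0$, and for $x>0$,
$$\operatorname{Cov}(h(0,1),h(x,1))=v-(1-\sigma^2)\int_0^xp(u)\,du-2\sigma^2\int_0^x\mathbb P(Z(u)\le0)\,du .$$

By (F1), $h(0,t)$ has the law of $t^{1/3}\xi$. The variable $\xi$ has the law of $A(0)$ in the curved case and of $\max_z[\sigma B(z)+A(z)-z^2]$ otherwise. At $\sigma=1$ this is $\chi_0$ [13]. The map $x\mapsto Z(x)$ is nondecreasing, and $Z(x)-x$ has the law of $Z:=Z(0)$.

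We write $Y=O_*(a)$ if $\|Y\|_q\le C_q\,a$ for every $q<\infty$. Constants may depend on $\sigma$. By (F2) and stationarity, the oscillation of $A$ over an interval of length $a\le1$ is $O_*(\sqrt a)$. Four elementary lemmas follow.

**Lemma 1.** *Let $W$ range over continuous random functions with $W(0)=0$ and $W_j^*:=\max_{|z|\le j}W(z)=O_*(j)$, uniformly in $W$ and $j\ge1$. Then $\max_z[W(z)-z^2]$ is attained, and it and its maximizers are $O_*(1)$. If $W$ converges in law locally uniformly, the maximum converges jointly with $W$, and its moments converge.*

*Proof.* If $W(z)-z^2\ge0$ for some $j-1<|z|\le j$, then $W_j^*\ge(j-1)^2$. This has probability at most $C_qj^{-q}$ for every $q$. Summing over $j$ shows that the maximum is attained and that the maximizers are $O_*(1)$. The maximum is at most $W_J^*$, where $J\ge1$ is the least integer bounding their modulus. Summing over the values of $J$ with Cauchy-Schwarz shows that it is $O_*(1)$. Convergence follows by restricting to a large compact interval. ∎

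In particular $\xi$ and $Z$ are $O_*(1)$. By (F2), the increments of $\sigma B(z)+A(z)-z^2$ on a compact interval have a bounded density with respect to a Brownian motion. So the maximizer $Z$ is almost surely unique, and the arcsine law on $[-1,1]$ gives

$$\mathbb P(|Z|\le a)\le Ca. \tag{4}$$

**Lemma 2.** *In the Brownian geometries, the oscillation of $h(\cdot,1)$ over any interval of length $a\le1$ is $O_*(\sqrt a)$.*

*Proof.* By translation, take the interval $[0,a]$. Let $J\ge1$ be the least integer with $-J\le Z(0)\le Z(1)\le J$. On $\{J=j\}$, the monotonicity in (F1) gives, for $0\le x\le a$,
$$\mathcal L(-j,0;x,1)-\mathcal L(-j,0;0,1)\le h(x,1)-h(0,1)\le\mathcal L(j,0;x,1)-\mathcal L(j,0;0,1).$$
The suprema over $x$ of the moduli of both bounds are $O_*(j\sqrt a)$. Since $J=O_*(1)$, we may sum over $j$ with Cauchy-Schwarz. ∎

**Lemma 3.** *Suppose the increments of $W$ on $[-1,1]$ are absolutely continuous with respect to those of $B$. Let $Y$ be any random variable on the same space, and $W_a(x)=a^{-1/2}[W(ax)-W(0)]$. As $a\to0$, $(Y,W_a)$ converges in law to $(Y,B')$, where $B'$ is a copy of $B$ independent of $Y$.*

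*Proof.* Let $g$ and $F$ be bounded, with $F$ depending on a compact window. For small $a$ we have $\mathbb E[g(Y)F(W_a)]=\mathbb E[\psi(B)F(B_a)]$, where $\psi$ is integrable, does not depend on $a$, and has mean $\mathbb Eg(Y)$. Approximate $\psi$ in $L^1$ by functions of the increments outside a neighborhood of $0$. Such a function is independent of $F(B_a)$ for small $a$, and $B_a$ has the law of $B$. ∎

**Lemma 4.** *For $R\ge1$, call $\mathcal L(z,0;x,1)$ inner if $|z|,|x|\le R$. Call it outer if $z,x\ge3R$ or $z,x\le-3R$. The joint law of the inner and outer families is within total variation distance $Ce^{-cR}$ of the product of their laws.*

*Proof.* Work first in exponential last passage percolation, with finitely many endpoints. Except with probability $Ce^{-cR}$, the four geodesics from $(r,0)$ to $(r,1)$, $r\in\{\pm R,\pm3R\}$, stay within $R/2$ of their segments. Geodesics are ordered. So on this event all inner geodesics lie in $\{|x|<2R\}$ and all outer ones in $\{|x|>2R\}$.

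The passage times then equal those restricted to these two disjoint regions, which are independent. This gives the bound on the lattice, uniformly in the chosen endpoints. Total variation distance is lower semicontinuous under weak convergence, so the bound holds for all finite-dimensional marginals of $\mathcal L$, and hence for the full families. ∎

These lemmas settle the short-lag end of the crossover, whose leading behavior is known [9,19].

*Proof of Theorem 1(i).* Continuity follows from that of $h$ and from $\|h(0,t)\|_q=t^{1/3}\|\xi\|_q$. By (F1), $X_\tau$ has the law of $\max_x[w_\tau(x)+A(x)-x^2]$, where $A$ is independent of
$$w_\tau(x)=\tau^{-1/3}[h(\tau^{2/3}x,1)-h(0,1)].$$
For $\tau\le1$, adding oscillations over unit intervals gives $\max_{|x|\le j}w_\tau=O_*(j)$. This uses Lemma 2 in the Brownian case. In the curved case it uses the bound for $A$, since the parabola in $h$ only lowers $w_\tau$. By (F3) and Lemma 3, $w_\tau$ converges to $B$. Lemma 1 then gives $X_\tau\to\chi_0$ with all moments. ∎

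For long lags, set
$$T=1+\tau,\quad \varepsilon=T^{-1/3},\quad G=h(0,T),\quad H=h(0,1),\quad K(x)=\mathcal L(x,1;0,T).$$
Then $\varepsilon G$ has the law of $\xi$, the process $K$ is independent of $h(\cdot,1)$, and $G=\max_x[h(x,1)+K(x)]$. Moreover $K(x)=\tau^{1/3}A'(\tau^{-2/3}x)-x^2/\tau$ for an Airy$_2$ process $A'$. The main estimate says that, to first order, the early height acts on the late one as a pure shift.

**Proposition.** *In each geometry there is a constant $c_*$ such that, for every polynomial $\varphi$ and integer $j\ge1$, as $T\to\infty$:*

*(a) $\operatorname{Cov}(\varphi(\varepsilon G),H^j)\to0$;*

*(b) $\operatorname{Cov}(\varphi(\varepsilon G),H)=\varepsilon\,c_*\,\mathbb E\varphi'(\xi)+o(\varepsilon)$.*

*In the Brownian geometries $c_*=\sigma^2\mathbb E|Z|$. In the flat geometry, for every $\delta>0$,*

*(c) $\operatorname{Cov}(\varphi(\varepsilon G),H^j)=O(\varepsilon^{3-\delta})$.*

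*Proof in the curved geometry.* Put
$$M_T=G-K(0)=\max_x[h(x,1)+K(x)-K(0)].$$
By (F2) and Lemma 3, $(\varepsilon K(0),K-K(0))$ converges to $(\xi',B)$, where $\xi'$ is a copy of $\xi$ independent of $B$. This pair is independent of $h(\cdot,1)$.

For $\tau\ge1$, Lemma 1 applies to $W(x)=h(x,1)+x^2-H+K(x)-K(0)$. So $(\varepsilon K(0),H,M_T)$ converges, with all joint moments, to $(\xi',H,M)$. Here $M=\max_x[h(x,1)+B(x)]$, and $\xi'$ is independent of $(H,M)$. Taylor's formula gives
$$\varphi(\varepsilon G)=\varphi(\varepsilon K(0))+\varepsilon\varphi'(\varepsilon K(0))\,M_T+O_*(\varepsilon^2).$$
The first term is independent of $H$. This proves (a) and (b), with $c_*=\operatorname{Cov}(H,M)$, the covariance found in [8,9]. ∎

In the flat and Brownian geometries, the late geodesic usually passes far from the origin at time 1. We remove a window around the origin and track how the two remaining sides compete.

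*Proof in the Brownian geometries.* Fix $0<\theta<1/10$ and put $R=\varepsilon^{-\theta}$. Call a quantity *negligible* if it is $O(R^{-N})$ for every $N$. Since $Z=O_*(1)$, the event
$$\Omega=\{|Z(0)|\le R,\ |Z(4R)-4R|\le R,\ |Z(-4R)+4R|\le R\}$$
has a complement of negligible probability. Define
$$H^\circ=\max_{|z|\le R}[\sigma B(z)+\mathcal L(z,0;0,1)],\qquad b_\pm=\sigma B(\pm3R),$$
$$U_\pm=\sup_{\pm x\ge4R,\ \pm z\ge3R}[\sigma B(z)-b_\pm+\mathcal L(z,0;x,1)+K(x)],$$
$$U=\max(U_+,U_-),\qquad G'=\max(U_++b_+,\,U_-+b_-).$$
On $\Omega$ we have $H^\circ=H$ and, because $Z(\cdot)$ is monotone, $G'=\sup_{|x|\ge4R}[h(x,1)+K(x)]$.

Clearly $b_\pm=O_*(\sqrt R)$ and $H^\circ=O_*(1)$. Also $\varepsilon U_\pm=O_*(1)$, since $U_\pm$ lies between $G-b_\pm$ and the value at $x=z=\pm4R$. By Cauchy-Schwarz, $\Omega^c$ contributes negligibly to every expectation below.

*Step 1: removing the window.* Let $Z_T$ be the maximizer in (1) for $h(0,T)$. It is almost surely unique and has the law of $\varepsilon^{-2}Z$. If $y$ maximizes $h(\cdot,1)+K$, then
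$$G=\sigma B(Z(y))+\mathcal L(Z(y),0;y,1)+K(y)\le\sigma B(Z(y))+\mathcal L(Z(y),0;0,T),$$
so $Z_T=Z(y)$.

On $\Omega\cap\{G\ne G'\}$ we have $|y|<4R$, and hence $|Z_T|\le5R$. By (4), this has probability at most $CR\varepsilon^2$. On $\Omega$, moreover, $G-G'$ lies between $0$ and the oscillation of $h(\cdot,1)+K$ over $[-4R,4R]$. That oscillation is $O_*(R)$ by Lemma 2 and the bound for $A'$. Hölder's inequality therefore gives, for every $V=O_*(1)$,

$$\mathbb E\big|[\varphi(\varepsilon G)-\varphi(\varepsilon G')]\,V\big|\le C\varepsilon R\,(R\varepsilon^2)^{1-\theta}=O(\varepsilon^{3-4\theta}). \tag{5}$$

*Step 2: factorization.* The triple $(H^\circ,b_+,b_-)$ depends only on the inner family and on $B$ in $[-3R,3R]$. The pair $(U_+,U_-)$ depends only on the outer family, on $K$, and on the increments of $B$ outside $[-3R,3R]$. By Lemma 4, the triple and the pair are within $Ce^{-cR}$ of being independent. Their moments grow at most polynomially in $R$, so the expectations of products below factorize up to negligible errors.

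If $\sigma=0$, then $G'=U$. Factorization and (5) give (c), because $\theta$ is arbitrarily small, and (c) implies (a) and (b) with $c_*=0$.

If $\sigma>0$, then $G'-U=O_*(\sqrt R)$. Factorization and (5) give (a). They also give $\mathbb E\varphi'(\varepsilon U)\to\mathbb E\varphi'(\xi)$. It remains to prove (b) for $\sigma>0$.

*Step 3: the two sides rarely tie.* We claim that

$$\mathbb P(|U_+-U_-|\le R)\le CR\sqrt\varepsilon. \tag{6}$$

Let $\rho=1/\varepsilon$, so that $\rho>5R$ for large $T$. By (4), the event $\Omega\cap\{|Z_T|>\rho\}$ has probability at least $1-C\varepsilon$. Suppose that $\Omega$ holds and $Z_T>\rho$. Then the maximizer $y$ of Step 1 exceeds $4R$, so $U_+=G-b_+$. That is,
$$U_+=\sigma[B(\rho)-B(3R)]+\max_{z\ge\rho}\big[\sigma(B(z)-B(\rho))+\mathcal L(z,0;0,T)\big].$$
Unconditionally, the first term on the right is Gaussian with variance of order $\rho$, and is independent of the second term and $U_-$ jointly. So the right side lies within $R$ of $U_-$ with probability at most $CR/\sqrt\rho$. The case $Z_T<-\rho$ is symmetric, and (6) follows.

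*Step 4: linearization.* Put $\bar b=(b_++b_-)/2$, $d=(b_+-b_-)/2$ and $S=\operatorname{sgn}(U_+-U_-)$. Then
$$G'=U+\bar b+dS+r,\qquad 0\le r\le2|d|\,\mathbf 1\{|U_+-U_-|\le2|d|\}.$$
The probability that $2|d|>R$ is negligible. So (6) gives $\|r\|_2\le C\sqrt R\,(R\sqrt\varepsilon)^{1/4}\to0$. By Taylor's formula,
$$\varphi(\varepsilon G')=\varphi(\varepsilon U)+\varepsilon\varphi'(\varepsilon U)(\bar b+dS+r)+O_*(\varepsilon^2R).$$
Take the covariance with $H^\circ$, and use (5) and Step 2:
$$\operatorname{Cov}(\varphi(\varepsilon G),H)=\varepsilon\,\mathbb E\varphi'(\varepsilon U)\operatorname{Cov}(\bar b,H^\circ)+\varepsilon\,\mathbb E[\varphi'(\varepsilon U)S]\operatorname{Cov}(d,H^\circ)+o(\varepsilon).$$
Spatial reflection gives $\operatorname{Cov}(d,H^\circ)=0$.

Let $Z^\circ$ be the almost surely unique maximizer defining $H^\circ$. Adding $u\operatorname{Cov}(B(\cdot),B(\pm3R))$ to $B$ changes $H^\circ$ at rate $2\sigma(Z^\circ)^\pm$ at $u=0$. Gaussian integration by parts therefore gives

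$$\operatorname{Cov}(b_\pm,H^\circ)=2\sigma^2\,\mathbb E(Z^\circ)^\pm\longrightarrow\sigma^2\mathbb E|Z|\qquad(R\to\infty). \tag{7}$$

The limit holds because $|Z^\circ|\le|Z|$, $Z^\circ=Z$ on $\Omega$, and $Z$ is symmetric. This proves (b). ∎

We now convert the Proposition into statements about cumulants.

*Proof of Theorem 1(ii) and of (2).* Taking $\varphi(x)=x$ in (b) shows that $m$ exists and that $c_*=mv$. Let $\kappa_{i,j}$ be the joint cumulant of $i$ copies of $\varepsilon G$ and $j$ copies of $H$. Since $X_\tau=(1+1/\tau)^{1/3}(\varepsilon G-\varepsilon H)$,

$$\kappa_n(\tau)=(1+1/\tau)^{n/3}\sum_{j=0}^n\binom nj(-\varepsilon)^j\kappa_{n-j,j},\qquad \kappa_{n,0}=\kappa_{0,n}=\kappa_n(\xi). \tag{8}$$

A mixed cumulant, with $i,j\ge1$, is a polynomial in the joint moments that vanishes when they factorize. So it tends to $0$ by (a). In the flat case it is $O(\varepsilon^{3-\delta})$ by (c), and (8) gives (2).

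For $j=1$ we need more. As formal power series in $u$,
$$\sum_{i\ge1}\kappa_{i,1}\frac{u^i}{i!}=\frac{\mathbb E[(H-\mathbb EH)\,e^{u\varepsilon G}]}{\mathbb E\,e^{u\xi}}.$$
By (b), the right side equals $\varepsilon c_*u+o(\varepsilon)$, coefficient by coefficient. Hence $\kappa_{1,1}=\varepsilon c_*+o(\varepsilon)$, and $\kappa_{i,1}=o(\varepsilon)$ for $i\ge2$. For $n\ge2$ the sum in (8) is thus $\kappa_n(\xi)+\mathbf 1_{n=2}(v-2c_*)\varepsilon^2+o(\varepsilon^2)$, which is (ii). ∎

This also describes the variance ratio proposed in [5] as a second signature of stationarity:
$$\frac{\operatorname{Var}h(0,\tau)}{\operatorname{Var}[h(0,1+\tau)-h(0,1)]}=\frac v{\kappa_2(\tau)}.$$
As $\tau\to0$ it tends to $v/\operatorname{Var}\chi_0$, which for flat data is the value $0.55464$ given there. At large $\tau$ it equals $1-(1-2m)\tau^{-2/3}+o(\tau^{-2/3})$. So it measures the memory without any nonuniversal constant.

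The direction in which the skewness approaches its limit depends on two signs, those of $s_\infty$ and of $1-2m$. Both can be found without numerics, the second in the Brownian geometries.

*Proof of Theorem 1(iii).* Given (ii), we need only show $s_\infty>0$. The Airy$_2$ process is the finite-dimensional limit of the rescaled top eigenvalue of Dyson's Hermitian Brownian motion [20]. That eigenvalue is convex in the Gaussian matrix entries, and a maximum of convex functions is convex. Restricting $z$ to finite sets, we see that $\xi$ is a weak limit of convex functions of Gaussian vectors.

Let $\mathcal N$ be standard normal, with distribution function $\Phi$. For a convex function $f$ of a Gaussian vector, Ehrhard's inequality [21] says that $\Phi^{-1}(\mathbb P(f\le t))$ is concave in $t$. Equivalently, $f$ has the law of a nondecreasing convex function of $\mathcal N$. Quantile functions converge almost everywhere under weak convergence, so $\xi$ has the same property.

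Thus $(\xi-\mathbb E\xi)/\sqrt v$ has the law of $g(\mathcal N)$, with $g$ nondecreasing and convex. Here $v>0$ and $g$ is not affine. Indeed, $\xi$ dominates a copy of $\chi_2$, which is unbounded above and has a left tail lighter than any nondegenerate Gaussian.

We finish with van Zwet's comparison [22]. The convex function $g(y)-y$ has Gaussian mean zero and is not identically zero. It is therefore negative exactly on a nonempty interval $(\alpha,\beta)\ne\mathbb R$. Suppose both endpoints are finite, and let $\psi'(t)=(t-\alpha)(t-\beta)$. Since $g$ is nondecreasing and fixes $\alpha$ and $\beta$,
$$\psi(g(y))-\psi(y)=\int_y^{g(y)}(t-\alpha)(t-\beta)\,dt\ge0,$$
strictly on $(\alpha,\beta)$. The first two moments of $g(\mathcal N)$ and $\mathcal N$ agree, so taking expectations gives $\mathbb E\,g(\mathcal N)^3>0$. If one endpoint were infinite, the same argument with $\psi'(t)=t-\beta$ or $\alpha-t$ would give $\mathbb E\,g(\mathcal N)^2\ne1$, a contradiction. ∎

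*Proof of Theorem 1(iv).* Let $R\to\infty$ in the notation above. On $\Omega$ we have $h(0,1)=H^\circ$ and
$$h(4R,1)=b_++\max_{z\ge3R}[\sigma B(z)-b_++\mathcal L(z,0;4R,1)].$$
The last maximum is $O_*(\sqrt R)$ and depends only on the outer data of Step 2. So Lemma 4 and (7) give $\operatorname{Cov}(h(0,1),h(4R,1))\to\sigma^2\mathbb E|Z|$.

Also $\int_0^\infty\mathbb P(Z(u)\le0)\,du=\mathbb EZ^-=\frac12\mathbb E|Z|$. Letting $x\to\infty$ in (F5) therefore gives
$$v-2\sigma^2\mathbb E|Z|=(1-\sigma^2)\,\ell,\qquad \ell=\int_0^\infty p(u)\,du .$$
The left side is $(1-2m)v$. The coalescence length $\ell$ is positive because $p(0+)=1$, and finite because $p(u)\le2\,\mathbb P(|Z|\ge u/2)$. The two inequalities now follow from (iii). ∎

We come finally to the minimum itself.

*Completion of the proof of Theorem 2.* Up to errors $O(\tau^{-4/3+\delta})$, equation (2) reads
$$\kappa_2(\tau)=v\left[1+\tau^{-2/3}+\tfrac23\tau^{-1}\right],\qquad \kappa_3(\tau)=\kappa_3(\chi_1),\qquad \kappa_4(\tau)=\kappa_4(\chi_1)\left[1+\tfrac43\tau^{-1}\right].$$
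Taking ratios gives (3).

For every $\tau$ the variable $X_\tau$ is nonconstant, since $X_\tau\ge\tau^{-1/3}K(0)$ and $K(0)$ is unbounded above. So $s$ is continuous on $(0,\infty)$. It tends to $s_0>s_1$ at $0$ and to $s_1$ at infinity, and by (3) it is below $s_1$ for all large $\tau$. Its infimum is therefore less than $s_1$ and is attained. The same argument applies to $k$. ∎

The mechanism is now visible. A flat interface forgets its early height, so subtracting that height adds nearly independent noise. The noise raises the variance at order $\tau^{-2/3}$ while leaving the third cumulant almost unchanged.

The same proof gives a skewness minimum for any $\sigma<1$ with $s_\infty(\sigma)\le s_0$. This includes all small $\sigma$, because Lemma 1 shows that the moments of $\xi$ are continuous at $\sigma=0$.

**Theorem 3.** *Let $\mathsf h(t)$ be the height at the origin, from flat data and oriented so that $\lambda>0$, in the SHE, the exponential DPRM or the single-step model. For each $\tau>0$, the skewness and kurtosis of $\mathsf h((1+\tau)t_0)-\mathsf h(t_0)$ converge to the flat functions $s(\tau)$ and $k(\tau)$ as $t_0\to\infty$.*

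*There are model-independent constants $\tau_1<\tau_*<\tau_2$ and $\gamma>0$ with the following property. For all large $t_0$, the skewness at $\tau_*$ is at least $\gamma$ below $s_1$ and at least $\gamma$ below its values at $\tau_1$ and $\tau_2$. The analogous statement holds for the kurtosis.*

*Proof.* We need two inputs, after the usual centering and $t_0^{1/3}$ scaling. The first is convergence in law of the heights at the two times to $(h(0,1),h(0,1+\tau))$. The second is a bound on their moments, uniform in large $t_0$.

For the exponential DPRM, that is, point-to-line last passage percolation, two-time convergence and uniform exponential tail bounds are in [9, Section 4 and appendices]. For the SHE, convergence is proved in [23], and uniform tail bounds in [24].

For the single-step model, convergence is proved in [6]. Let $N_t$ count the depositions at the origin. Then $\mathbb P(N_t\ge n)=\mathbb P(L_n\le t)$ for a point-to-line passage time $L_n$. The exponential tails of $(L_n-4n)/n^{1/3}$ thus give uniform stretched-exponential tails for $(N_t-t/4)/t^{1/3}$.

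In each model all moments of the rescaled increment therefore converge, and so do its skewness and kurtosis. Take $\tau_*$ to be a minimizer from Theorem 2, with $\tau_1$ small and $\tau_2$ large. ∎

Theorem 3 extends to any model for which the two inputs can be supplied. We do not supply them for ballistic deposition, restricted solid-on-solid growth or the Gaussian DPRM, which were also simulated in [5]. Nor do we prove that the minimum is unique, or derive its measured coordinates $s\approx0.225$, $\tau\approx4.5$. In the curved geometry, Theorem 1 reduces the question to the sign of $1-2m$, and Le Doussal's numerical value $m\approx0.623$ [14] predicts approach from above. Curved interfaces, and Brownian ones rougher than the stationary state, should thus show the opposite large-lag behavior to flat ones, which experiments could test.

## Acknowledgements

The picture behind Steps 1 and 2, that a long flat geodesic rarely returns near the origin, comes from [8,10]. For $\varphi(x)=x$ and $j=1$, estimate (c) is the upper bound of [10] up to subpolynomial factors. A mixing estimate like Lemma 4 appears in [25], and integration by parts as in (7) was used by Pimentel [26]. Positivity of skewness for convex functions of Gaussian vectors is discussed in [27]. The identity (F5) is due to Zhang [18]; see also [28].
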